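\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\begin{document}

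\title{A short proof of Morozov's theorem in very good characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
Premet showed that in the Lie algebra of a simple algebraic group in very good characteristic every maximal subalgebra with nonzero radical is parabolic. We give a short proof of this theorem which uses neither the classification of simple modular Lie algebras nor that of nilpotent orbits. It rests on the Bruhat decomposition, a convexity argument and the smoothness of centralisers.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a simple algebraic group over an algebraically closed field $\Bbbk$ of characteristic $p>0$, and put $\g=\Lie(G)$. The prime $p$ is \emph{very good} for $G$ when $p\nmid n+1$ in type ${\rm A}_n$, $p>2$ in types ${\rm B}$, ${\rm C}$, ${\rm D}$, $p>3$ in types ${\rm G}_2$, ${\rm F}_4$, ${\rm E}_6$, ${\rm E}_7$, and $p>5$ in type ${\rm E}_8$. We write $\rad(M)$ for the largest solvable ideal of a Lie algebra $M$. Our purpose is to give a direct proof of the following result of Premet \cite[Theorem~1.1]{P17}.

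\begin{theorem}\label{thm:main}
Assume that $p$ is very good for $G$. If $M$ is a maximal Lie subalgebra of $\g$ and $\rad(M)\ne 0$, then $M$ is the Lie algebra of a maximal parabolic subgroup of $G$.
\end{theorem}

In characteristic zero the theorem goes back to Morozov (see \cite[Ch.~VIII, \S\,10]{Bou}), and its counterpart for subgroups is due to Weisfeiler and to Borel and Tits \cite{BT}. For classical groups Herpel and Stewart obtained Theorem~\ref{thm:main} from the natural module \cite[\S\,7]{HS}. For exceptional groups Premet attaches a Weisfeiler filtration to a hypothetical counterexample, and then excludes one by one the simple Lie algebras that could occur in the associated graded algebra. This requires the classification of simple Lie algebras in characteristic $p>3$ and detailed information on nilpotent orbits.

There are also case-free approaches. That of Balaji, Deligne and Parameswaran \cite{BDP} requires $p$ to exceed the Coxeter number $h$. Jeannin \cite{Jea} treats both maximal subalgebras and normalisers of nil subalgebras in separably good characteristic. She integrates nil subalgebras by means of Springer isomorphisms and uses an extension of Deligne's theorem on infinitesimally saturated subgroup schemes; for $p\le h$ her theorem on normalisers carries a saturation hypothesis. Her work is the closest to ours, as she also considers the optimal parabolic subgroup $P$, in the sense of Kempf and Rousseau \cite{Kem,Rou}, of a nil subalgebra $V$. The group $P$ contains the reduced normaliser $N_G(V)$. The obstacle, identified in \cite{Jea}, is that $\Lie(N_G(V))$ could be smaller than the normaliser $\fn_\g(V)$.

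We get round this by replacing the normaliser with a centraliser. An optimal cocharacter for $V$ grades $\g$. If an element of $\fn_\g(V)$ has its lowest component in negative degree, then that component \emph{centralises} the projection $V_1$ of $V$ to its lowest degree. By a result of Ramanan and Ramanathan \cite[Proposition~1.9]{RR}, passing from $V$ to $V_1$ does not change $P$, and so $C_G(V_1)\subseteq P$. Centralisers, unlike normalisers, are always smooth in very good characteristic \cite[Theorem~1.2]{BMRT}. Hence the component in question lies in $\Lie(P)$, which is absurd.

What we need from \cite{Kem}, \cite{RR} and \cite{BMRT} takes only a few lines to prove, and we include the proofs. Thus we rely only on the basic structure theory of linear algebraic groups and on the non-degeneracy of the Killing form in the exceptional types. In the last section we deduce the form of Morozov's theorem that concerns normalisers, and comment on the hypothesis on $p$.

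\section{Notation and preliminary results}

\subsection{}\label{2.1}
From now on $p$ is very good for $G$. All algebraic groups are reduced. We abbreviate $(\Ad g)(x)$ to $gx$. For a subspace $V\subseteq\g$ we denote by $C_G(V)$ its pointwise stabiliser in $G$, and by $\fc_\g(V)$ and $\fn_\g(V)$ its centraliser and normaliser in $\g$. An element of $\g$ is \emph{nilpotent} if it is killed by some iterate of the map $x\mapsto x^{[p]}$. We use two standard facts about a connected linear algebraic group $H$ with maximal torus $S$; see \cite[9.2, 11.5, 12.1]{Bor}.
\begin{itemize}
\item[(i)] The Cartan subgroup $C_H(S)$ is connected and nilpotent, and its Lie algebra is the space of $S$-fixed vectors in $\Lie(H)$.
\item[(ii)] If $S=1$, then $H$ is unipotent, and so $\Lie(H)$ consists of nilpotent elements.
\end{itemize}

Fix a maximal torus $T$ and a Borel subgroup $B\supset T$ of $G$. Let $\Phi$, $\Pi$ and $W$ be the corresponding root system, set of simple roots and Weyl group, and let $\dot w\in N_G(T)$ represent $w\in W$. Put $\fb=\Lie(B)$ and $\fu=\Lie(R_u(B))$. The restricted Lie algebra $\fb/\fu\cong\Lie(T)$ has no nonzero nilpotent elements, so every nilpotent element of $\fb$ lies in $\fu$.

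\subsection{}\label{2.2}
Give $Y=X_*(T)\otimes_\Z\R$ a $W$-invariant Euclidean norm. Let $\g_\chi$, for $\chi\in\Phi\cup\{0\}$, be the weight spaces of $T$ in $\g$. Each $\lambda\in Y$ defines a Lie algebra grading
\[
\g=\bigoplus_{r\in\R}\g(\lambda,r),\qquad \g(\lambda,r)=\bigoplus_{\la\chi,\lambda\ra=r}\g_\chi ,
\]
and $\dot w\,\g(\lambda,r)=\g(w\lambda,r)$. We write $\g(\lambda,{\ge}\,r)$ and $\g(\lambda,{>}\,r)$ for the sums of the components of degree $\ge r$ and $>r$. The \emph{support} $\supp(V)$ of a subspace $V\subseteq \g$ is the set of those $\chi$ for which $V$ has nonzero projection to $\g_\chi$. Thus
\begin{equation}\label{supp}
V\subseteq\g(\lambda,{\ge}\,1)\iff \la\chi,\lambda\ra\ge 1\ \text{ for all }\chi\in\supp(V).
\end{equation}

Suppose that $\lambda$ is dominant. Then $B$ preserves $\g(\lambda,{\ge}\,r)$ and $\g(\lambda,{>}\,r)$ for every $r$. The stabiliser $W_\lambda$ of $\lambda$ in $W$ is generated by the simple reflections that fix $\lambda$; see \cite[Ch.~V, \S\,3.3]{Bou}. Hence $P(\lambda):=BW_\lambda B$ is the standard parabolic subgroup attached to $\{\alpha\in\Pi\mid\la\alpha,\lambda\ra=0\}$, and
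\[
\Lie(P(\lambda))=\g(\lambda,{\ge}\,0).
\]
If $\lambda\ne 0$, then $P(\lambda)\neq G$.

\subsection{}
The first lemma is due to Bate, Martin, R\"ohrle and Tange \cite[Theorem~1.2]{BMRT}. The proof, like theirs, is Richardson's tangent space argument \cite{Ric}.

\begin{lemma}\label{smooth}
For every subspace $V$ of $\g$ we have $\Lie(C_G(V))=\fc_\g(V)$.
\end{lemma}

\begin{proof}
The index of the root lattice in the weight lattice is prime to $p$, so central isogenies between groups with root system $\Phi$ induce equivariant isomorphisms of Lie algebras. We may therefore take $G\subseteq\GL(E)$ to be $\SL(E)$, $\SO(E)$, $\Sp(E)$, or an adjoint exceptional group acting on $E=\g$. Then
\[
\gl(E)=\g\oplus\fm\quad\text{with}\quad[\fm,\g]\subseteq\fm .
\]
Indeed, for $\SL(E)$ we let $\fm$ consist of the scalars, and for $\SO(E)$ and $\Sp(E)$ of the self-adjoint operators. In the exceptional types the Killing form is non-degenerate in good characteristic \cite[I, \S\S\,4--5]{SS}, and we let $\fm$ be the orthogonal complement of $\g$ for the trace form.

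Regard a basis of $V$ as a point $\mathbf v\in\g^n\subseteq\gl(E)^n$, and let $\GL(E)$ and $\gl(E)$ act on $\gl(E)^n$ componentwise. The stabiliser of $\mathbf v$ in $\GL(E)$ is a nonempty open subset of the vector space $\fc_{\gl(E)}(V)$. Comparing dimensions, we see that the tangent space at $\mathbf v$ to its $\GL(E)$-orbit is $[\gl(E),\mathbf v]$. Hence
\[
T_{\mathbf v}(G\mathbf v)\subseteq[\gl(E),\mathbf v]\cap\g^n=[\g,\mathbf v],
\]
where the equality holds because $[\fm,\mathbf v]\subseteq\fm^n$. This gives $\dim G-\dim C_G(V)\le\dim\g-\dim\fc_\g(V)$. Since $\Lie(C_G(V))\subseteq\fc_\g(V)$, the lemma follows.
\end{proof}

\subsection{}
Results placing subalgebras of $\g$ in Borel subalgebras can be found in \cite{LMT}, \cite[Lemma~2.2]{P17} and \cite[\S\,2.3]{BBMRV}; the last of these also starts from the smoothness of centralisers. We need only the abelian case, which is immediate.

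\begin{lemma}\label{abelian}
Every abelian subalgebra $A$ of $\g$ is $G$-conjugate to a subalgebra of $\fb$.
\end{lemma}

\begin{proof}
Let $S$ be a maximal torus of $H=C_G(A)^\circ$. By Lemma~\ref{smooth} we have $A\subseteq\fc_\g(A)=\Lie(H)$. As $S$ fixes $A$ pointwise, \ref{2.1}(i) gives $A\subseteq\Lie(C_H(S))$. The group $C_H(S)$ is connected and nilpotent, so it lies in a conjugate of $B$.
\end{proof}

\section{Proof of the main theorem}

\subsection{}
The main step is the following proposition. For $\dim V=1$ the inclusion of $\fn_\g(V)$ in an optimal parabolic subalgebra follows from \cite{P03} and is used repeatedly in \cite{P17}. In the proof, part~(a) is the Kempf--Rousseau construction, and part~(b) is a direct verification of the consequence of \cite[Proposition~1.9]{RR} mentioned in the Introduction.

\begin{prop}\label{key}
Let $V$ be a nonzero subspace of $\fu$. After replacing $V$ by a $G$-conjugate, one can find a dominant $\lambda\in Y\setminus\{0\}$ such that
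\[
V\subseteq\g(\lambda,{\ge}\,1)\qquad\text{and}\qquad\fn_\g(V)\subseteq\Lie(P(\lambda)).
\]
\end{prop}

\begin{proof}
(a) Consider the $W$-stable set
\[
\Lambda=\{\mu\in Y\mid gV\subseteq\g(\mu,{\ge}\,1)\ \text{ for some }g\in G\}.
\]
It contains the element on which all simple roots take the value $1$, because $V\subseteq\fu$. It does not contain $0$, because $V\ne0$. It is closed by \eqref{supp}, since there are only finitely many possible supports. Choose $\lambda\in\Lambda$ of smallest norm. We may take $\lambda$ to be dominant and, after conjugating $V$, assume that $V\subseteq\g(\lambda,{\ge}\,1)$. For $v\in V$ let $v_1$ be the component of $v$ in $\g(\lambda,1)$, and put $V_1=\{v_1\mid v\in V\}$.

(b) We claim that $C_G(V_1)\subseteq P(\lambda)$. Let $c\in C_G(V_1)$ and use the Bruhat decomposition to write $c=b\dot wb'$ with $b,b'\in B$ and $w\in W$. Then
\begin{equation}\label{bruhat}
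b^{-1}V_1=\dot wb'V_1\subseteq\dot w\,\g(\lambda,{\ge}\,1)=\g(w\lambda,{\ge}\,1).
\end{equation}
Let $\chi\in\supp(b^{-1}V)$. Since $B$ preserves $\g(\lambda,{\ge}\,1)$, we have $\la\chi,\lambda\ra\ge1$. Suppose that equality holds. For every $v\in V$ the vectors $b^{-1}v$ and $b^{-1}v_1$ differ by an element of $\g(\lambda,{>}\,1)$, so they have the same component in $\g_\chi$. Hence $\chi\in\supp(b^{-1}V_1)$, and \eqref{bruhat} gives $\la\chi,w\lambda\ra\ge1$.

Thus every $\chi\in\supp(b^{-1}V)$ satisfies either $\la\chi,\lambda\ra>1$ or $\la\chi,w\lambda\ra\ge\la\chi,\lambda\ra=1$. By \eqref{supp}, the point $\mu=(1-t)\lambda+t\,w\lambda$ therefore lies in $\Lambda$ for all sufficiently small $t>0$. As $\|w\lambda\|=\|\lambda\|$, we have
\[
\|\mu\|^2=\|\lambda\|^2-t(1-t)\|\lambda-w\lambda\|^2 .
\]
The minimality of $\|\lambda\|$ forces $w\lambda=\lambda$. So $c\in BW_\lambda B=P(\lambda)$, as claimed.

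(c) Lemma~\ref{smooth} and part~(b) give
\begin{equation}\label{cent}
\fc_\g(V_1)=\Lie(C_G(V_1))\subseteq\g(\lambda,{\ge}\,0).
\end{equation}
Let $0\ne x\in\fn_\g(V)$, and let $x_r\in\g(\lambda,r)$ be its nonzero component of lowest degree. Suppose that $r<0$. For $v\in V$, the component of $[x,v]$ of degree $r+1$ is $[x_r,v_1]$. This component vanishes, because $[x,v]\in V\subseteq\g(\lambda,{\ge}\,1)$ and $r+1<1$. Hence $x_r\in\fc_\g(V_1)$, contrary to \eqref{cent}. So $r\ge0$, that is, $x\in\Lie(P(\lambda))$.
\end{proof}

\subsection{}
We now prove Theorem~\ref{thm:main}. Let $M$ be any subalgebra of $\g$ with $\rad(M)\ne0$. We first show that some conjugate of $M$ lies in $\Lie(P(\lambda))$ for a dominant $\lambda\ne0$.

Suppose that $C_G(M)$ contains a nontrivial torus. After conjugation, $M$ is then fixed pointwise by a nonzero dominant cocharacter $\lambda$ of $T$, and so $M\subseteq\g(\lambda,0)\subseteq\Lie(P(\lambda))$.

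Suppose that $C_G(M)$ contains no nontrivial torus. By Lemma~\ref{smooth} and \ref{2.1}(ii), all elements of $\fc_\g(M)$ are nilpotent. The last nonzero term $A$ of the derived series of $\rad(M)$ is an abelian ideal of $M$. For $a\in A$ we have
\[
[a^{[p]},M]=(\ad a)^p(M)\subseteq[a,A]=0,
\]
as in the proof of \cite[Lemma~2.1]{P17}. So $a^{[p]}$ is nilpotent, and hence so is $a$. By Lemma~\ref{abelian} we may assume that $A\subseteq\fb$, and then $A\subseteq\fu$. Since $M\subseteq\fn_\g(A)$, Proposition~\ref{key} with $V=A$ provides the required $\lambda$.

In both cases $P(\lambda)\ne G$, so $M\subseteq\Lie(P)$ for some maximal parabolic subgroup $P$ of $G$. We have $\Lie(P)\ne\g$ because $\dim P<\dim G$. If $M$ is a maximal subalgebra, it follows that $M=\Lie(P)$. Theorem~\ref{thm:main} is proved.\qed

\section{Further remarks and observations}

\subsection{Normalisers of nil subalgebras}
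Proposition~\ref{key} also yields the characterisation of parabolic subalgebras by their nilradicals. Premet and Stewart proved this for standard reductive groups by a case-by-case argument \cite[Corollary~1.4]{PS}; see also \cite{BDP} and \cite{Jea}. Call a subalgebra of $\g$ \emph{nil} if all its elements are nilpotent. We use the theorem of Levy, McNinch and Testerman \cite[Theorem~2.2]{LMT} that every nil subalgebra is conjugate to a subalgebra of $\fu$ when $p$ is not a torsion prime for $G$. This applies to all very good primes.

\begin{cor}
Let $N$ be a nil subalgebra of $\g$ which contains every nil ideal of $\fq=\fn_\g(N)$. Then $\fq=\Lie(P)$ and $N=\Lie(R_u(P))$ for some parabolic subgroup $P$ of $G$.
\end{cor}

\begin{proof}
If $N=0$, take $P=G$. Otherwise the theorem just quoted and Proposition~\ref{key} allow us to assume that $N\subseteq\g(\lambda,{>}\,0)$ and $\fq\subseteq\g(\lambda,{\ge}\,0)$ for a dominant $\lambda$. Then $\fq\cap\g(\lambda,{>}\,0)$ is a nil ideal of $\fq$, so it equals $N$. In other words, $N$ is its own normaliser in the nilpotent Lie algebra $\g(\lambda,{>}\,0)$. Hence $N=\g(\lambda,{>}\,0)=\Lie(R_u(P(\lambda)))$. This is an ideal of $\Lie(P(\lambda))$, and so $\fq=\Lie(P(\lambda))$.
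\end{proof}

\subsection{The hypothesis on the characteristic}
In Sections~2 and~3 the assumption on $p$ enters only through Lemma~\ref{smooth}. So, in any characteristic, the conclusion of Theorem~\ref{thm:main} can fail only if $\Lie(C_G(V))\ne\fc_\g(V)$ for some subspace $V$ of $\g$. This agrees with Premet's counterexample in type ${\rm E}_8$ for $p=5$, given in \cite[\S\,4.2]{P17}. It is constructed from a nilpotent element of type ${\rm A}_4+{\rm A}_3$, whose centralisers in $G$ and in $\g$ have dimensions $48$ and $50$.

\end{document}
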